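\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\h}{\boldsymbol h}
\newcommand{\rep}[1]{\langle #1\rangle}

\title[Purely periodic expansions in quadratic bases]{Purely periodic expansions in quadratic Pisot bases: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta^2=a\beta+b$ with $a\ge b\ge1$. Hejda and Steiner determined the threshold $\gamma(\beta)$ below which all rational numbers with denominator coprime to $b$ have purely periodic $\beta$-expansions, and decided when $\gamma(\beta)=1$ in case $b$ divides $a$. We give short self-contained proofs of their theorems, with no natural extension, $p$-adic completion or boundary graph. We also prove the simplified formula for $\gamma(\beta)$ that they conjectured, and show that $\gamma(\beta)=1$ forces $b$ to divide $a$.
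\end{abstract}

\maketitle

\section{Introduction and main results}

For a real base $\beta>1$, the map
\[
T\colon[0,1)\to[0,1),\qquad x\mapsto\beta x-\lfloor\beta x\rfloor,
\]
assigns to each $x$ its R\'enyi expansion \cite{Ren}, whose digits are $\lfloor\beta T^nx\rfloor$, $n\ge0$. The expansion is purely periodic exactly when $T^px=x$ for some $p\ge1$. Schmidt \cite{Sch} showed that this happens for every rational $x\in[0,1)$ if $\beta^2=a\beta+1$. Akiyama \cite{Aki} obtained the same conclusion for all small rational $x$ if $\beta$ is a Pisot unit with the finiteness property. For non-units the denominators have to be restricted, which leads to the following quantity.

\begin{definition}
For a Pisot number $\beta$, let $\gamma(\beta)$ be the largest $t\in[0,1]$ such that every rational number in $[0,t)$ with denominator coprime to the norm of $\beta$ has a purely periodic expansion.
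\end{definition}

The usual route to $\gamma(\beta)$ is geometric. Purely periodic points are characterized by the domain of a natural extension of $T$. This is due to Hama and Imahashi \cite{HI} for quadratic units, to Ito and Rao \cite{IR} for all Pisot units, and to Berth\'e and Siegel \cite{BS} for non-units, where the domain has $p$-adic components. Akiyama, Barat, Berth\'e and Siegel \cite{ABBS} used it to compute two quadratic examples. Minervino and Steiner then found the boundary of the domain for quadratic bases and deduced an explicit formula.

Throughout the paper, $a\ge b\ge1$ are integers, $\beta$ is the positive root of $\beta^2=a\beta+b$, and $z\mapsto z'$ is the conjugation of $\Q(\beta)$.

\begin{theoremA}[\cite{MS}]
If $\gcd(a,b)=1$, then $\gamma(\beta)=\max\bigl\{0,1-\frac{(b-1)b\beta}{\beta^2-b^2}\bigr\}$.
\end{theoremA}

Hejda and Steiner \cite{HS} treated arbitrary $a\ge b\ge 1$ by means of a second kind of expansion. For a finite or infinite word $w=u_0u_1\cdots$, write $P_w(X)=\sum_n u_nX^n$.

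\begin{definition}\label{def:h}
Let $\A=\{0,\dots,b-1\}$. The \emph{$\beta$-adic expansion} $\h(z)$ of $z\in\Z[\beta]$ is the infinite word over $\A$ whose prefix $w$ of length $n$ satisfies $z-P_w(\beta)\in\beta^n\Z[\beta]$, for every $n$. We put
\[
H(z)=P_{\h(z)}(\beta'),\qquad m=\inf_{j\in\Z}H(j),\qquad M=\sup_{j\in\Z}H(j-\beta).
\]
\end{definition}

Our purpose is to give simpler proofs of their three theorems.

\begin{theorem}[\cite{HS}]\label{thm:1}
For all $a\ge b\ge1$,
\[
\gamma(\beta)=\begin{cases}
0&\text{if $M>\beta$ or $m<-1$,}\\
\beta-a&\text{if $2\beta-a-1<M\le\beta$ and $m\ge\beta-a-1$,}\\
1+m&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}[\cite{HS}]\label{thm:2}
If $a>\frac{1+\sqrt5}2b$, or $a=b$, or $\gcd(a,b)=1$, then
\begin{equation}\label{eq:short}
\gamma(\beta)=\max\{0,1+m\}.
\end{equation}
\end{theorem}

\begin{theorem}[\cite{HS}]\label{thm:3}
Suppose that $b$ divides $a$.
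\begin{enumerate}
\item[(i)] $\gamma(\beta)=1$ holds precisely for $a\ge b^2$ and for $(a,b)=(24,6),(30,6)$.
\item[(ii)] $\gamma(\beta)=0$ holds for $a=b\ge3$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:1} in \cite{HS} rests on the theorem of Berth\'e and Siegel, on the completions of $\Q(\beta)$ at the primes dividing $\beta$, and on the tiles and boundary graph of \cite{MS}. We replace all of this by one explicit real function that is monotone along the orbits of the rotation by $\beta$. The periodic points of $T$ turn out to be the points where this function changes sign. No result from the literature is used in any proof below.

Several ideas do come from earlier work. The intervals $J(x)$ of Section~\ref{sec:tiles} are, for $x\in\Z[\beta]$ and up to sign, the integral $\beta$-tiles of \cite{BSSST}, which are known to be intervals for quadratic $\beta$ \cite{BSSST,MS}. We define them by their endpoints, whose form is suggested by \cite{HS}, and verify their set equation directly. The finiteness argument in Proposition~\ref{prop:crit} is that of \cite{IR}; see also \cite[Theorem~3.2]{KS}. The density step in the proof of Theorem~\ref{thm:1} follows \cite{ABBS,HS}. In Section~\ref{sec:div}, the device of prescribing the even digits, the test words and the congruence \eqref{eq:e} are from \cite{HS}. Here a single power of a unit handles both directions of Theorem~\ref{thm:3}(i) for $a<b^2$.

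A short additional argument settles the conjecture stated before Theorem~2 in \cite{HS}, and Question~(A) in its last section.

\begin{theorem}\label{thm:4}
Formula \eqref{eq:short} holds for all $a\ge b\ge1$. If $b$ does not divide $a$, then $\gamma(\beta)<1$.
\end{theorem}

Section~\ref{sec:prel} collects basic facts on $\beta$-adic digits. Section~\ref{sec:tiles} contains the proof of Theorem~\ref{thm:1} and of two cases of Theorem~\ref{thm:2}. The third case and Theorem~\ref{thm:3} follow in Section~\ref{sec:div}. Section~\ref{sec:gen} proves Theorem~\ref{thm:4} and is not needed for the other results.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Since $a<\beta<a+1$, the number
\[
\theta=\beta-a=-\beta'=b/\beta
\]
lies in $(0,1)$. It satisfies $\theta'=-\beta$ and $\theta^2+a\theta=b$. Let $\Z_b$ be the ring of rational numbers with denominator coprime to $b$. It is dense in $\mathbb R$, and each of its elements is congruent to an integer modulo $b^n\Z_b$. We work in the ring $R=\Z_b+\Z_b\beta\subset\mathbb R$.

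\subsection{Beta-adic expansions}
From $\beta(x+y\beta)=by+(x+ay)\beta$ we get $\beta R=b\Z_b+\Z_b\beta$. So for $z=x+y\beta\in R$ there is exactly one $d(z)\in\A$ with $z-d(z)\in\beta R$, namely the residue of $x$ modulo $b$. Put
\[
D(z)=\frac{z-d(z)}\beta=y+\frac{x-d(z)}b\,\theta .
\]
The last expression shows that $D$ maps $q^{-1}\Z[\beta]$ into itself for every integer $q\ge1$ coprime to $b$. Hence $\h(z)=d(z)\,d(Dz)\,d(D^2z)\cdots$ and $H(z)=P_{\h(z)}(\beta')$ extend Definition~\ref{def:h} to $R$. With $C=(b-1)/(1-\theta^2)$ we have
\begin{equation}\label{eq:H}
H(z)=d(z)-\theta H(Dz),\qquad -\theta C\le H(z)\le C .
\end{equation}
The first $n$ digits of $z$ depend only on $z$ modulo $\beta^nR$, and $b\in\beta R$. Therefore
\begin{equation}\label{eq:cont}
|H(y)-H(z)|\le2C\theta^n\qquad\text{if }y-z\in b^nR .
\end{equation}
In particular, the values $0\le j<b^n$ determine $m$ and $M$ up to an error of $2C\theta^n$, so both can be computed to any precision.

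The next lemma gives all our upper bounds for $m$. It is not needed for Theorem~\ref{thm:1}.

\begin{lemma}\label{lem:steer}
Let $w$ be the prefix of length $l\ge0$ of $\h(j)$ for some $j\in\Z$. For each $n\ge l$, let $z_n\in\Z[\beta]$ satisfy $\beta^nz_n\in\Z$, and put $g_n=\gcd(d(z_n),b)$. Then
\[
m\le P_w(\beta')+\sum_{n\ge l\text{ even}}(g_n-1)\theta^n-\sum_{n\ge l\text{ odd}}(b-g_n)\theta^n .
\]
\end{lemma}

\begin{proof}
Adding the integer $i\beta^nz_n$ to $j$ preserves the digits $u_0,\dots,u_{n-1}$ of $\h(j)$ and adds $i\,d(z_n)$ to $u_n$ modulo $b$. So we can arrange that $u_n\le g_n-1$ if $n$ is even, and $u_n\ge b-g_n$ if $n$ is odd. Do this for $n=l,\dots,N-1$ in turn. The later digits contribute at most $C\theta^N$ to $H(j)$. Now let $N\to\infty$.
\end{proof}

\section{Interval tiles and the value $\gamma(\beta)$}\label{sec:tiles}

For $y\in R$, let $\rep y$ be the element of $y+\Z$ that lies in $[-1,0)$, and define
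\[
f(y)=H(\rep y)-\rep y',\qquad W(y)=D(\rep y),\qquad J(y)=[f(y-\theta),f(y)].
\]
All three depend only on $y$ modulo $\Z$.

\begin{lemma}\label{lem:set}
For $x\in R\cap[0,1)$ we have $f(x-\theta)\le f(x)$ and
\[
J(x)=\bigcup_{y\in T^{-1}(x)\cap R}\beta'J(y),\qquad\text{where}\quad T^{-1}(x)\cap R=(D(x)+\theta\Z)\cap[0,1).
\]
\end{lemma}

\begin{proof}
Suppose that $z\in R\cap[-\theta,0)$ and $y\in\beta z+\Z$. Then $\rep y-\beta z$ is an integer in $(-1,b)$, so it is the digit $d(\rep y)$. By \eqref{eq:H} this gives
\begin{equation}\label{eq:step}
W(y)=z\qquad\text{and}\qquad f(y)=-\theta f(z).
\end{equation}

The numbers $y\in R$ with $\beta y\in x+\Z$ form the progression $D(x)+\theta\Z$. Its terms $x_1<\dots<x_r$ in $[0,1)$ are the preimages of $x$ in $R$, and $r\ge1$ because $\theta<1$. Both $x_1-\theta$ and $x_r-1$ lie in $[-\theta,0)$. Modulo $\Z$ we have $\beta(x_1-\theta)\equiv x$ and $\beta(x_r-1)\equiv x-\theta$. So \eqref{eq:step} yields
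\begin{equation}\label{eq:ends}
\begin{aligned}
W(x)&=x_1-\theta,&\qquad f(x)&=-\theta f(x_1-\theta),\\
W(x-\theta)&=x_r-1,& f(x-\theta)&=-\theta f(x_r).
\end{aligned}
\end{equation}

For $y,z\in R$, write $y\prec z$ if $z-y\in n\theta+\Z$ for some $n\ge1$, and let
\[
\mu=\inf_{y\prec z}\bigl(f(z)-f(y)\bigr).
\]
If $y\prec z$, then $\rep z-\rep y=n\theta-k$ with integers $n\ge1$ and $k\ge0$. The conjugate of this number is $-n\beta-k<0$, so $\mu\ge-2C$ is finite. By \eqref{eq:ends}, $W(x-\theta)-W(x)=r\theta-1$. Thus $W(x)\prec W(x-\theta)$ and $f(x)=-\theta f(Wx)$, and by periodicity this is true for all $x\in R$. Since $\prec$ is transitive, $y\prec z$ implies $Wz\prec Wy$, and then
\[
f(z)-f(y)=\theta\bigl(f(Wy)-f(Wz)\bigr)\ge\theta\mu .
\]
Hence $\mu\ge\theta\mu$, that is, $\mu\ge0$. In particular $f(y-\theta)\le f(y)$ for all $y\in R$.

As $x_{i+1}-\theta=x_i$, the intervals $J(x_1),\dots,J(x_r)$ lie end to end, with union $[f(x_1-\theta),f(x_r)]$. By \eqref{eq:ends}, multiplication by $\beta'=-\theta$ maps this union onto $J(x)$.
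\end{proof}

\begin{proposition}\label{prop:crit}
Let $x\in R\cap[0,1)$, and put $\varepsilon=0$ if $x<\theta$ and $\varepsilon=1$ otherwise. The expansion of $x$ is purely periodic if and only if $0\in J(x)$, that is,
\begin{equation}\label{eq:crit}
H(x-\theta-\varepsilon)-\beta+\varepsilon\le x'\le1+H(x-1).
\end{equation}
\end{proposition}

\begin{proof}
Since $\rep{x-\theta}=x-\theta-\varepsilon$ and $\rep x=x-1$, condition \eqref{eq:crit} says that $f(x-\theta)\le0\le f(x)$.

If $T^px=x$, then $(\beta')^pJ(x)\subseteq J(x)$ by Lemma~\ref{lem:set}. As $J(x)$ is closed and non-empty and $|\beta'|<1$, it contains $0$.

Conversely, let $0\in J(x)$, and choose $q$ coprime to $b$ with $x\in q^{-1}\Z[\beta]$. The set
\[
X=\{y\in q^{-1}\Z[\beta]\cap[0,1):0\in J(y)\}
\]
is finite, since the pairs $(y,y')$ lie in a lattice and are bounded by \eqref{eq:crit} and \eqref{eq:H}. By Lemma~\ref{lem:set}, each $y\in X$ has a preimage $z\in D(y)+\theta\Z\subseteq q^{-1}\Z[\beta]$ with $0\in J(z)$. Thus $X\subseteq T(X)$. So $T$ permutes $X$, and $x\in X$ is periodic.
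\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $E$ be the union of the three intervals
\[
E_0=[0,\theta)\cap(-\infty,M-\beta),\quad E_1=[\theta,1)\cap(-\infty,M-\beta+1),\quad E_2=[0,1)\cap(1+m,\infty).
\]
We claim that the points of $\Z_b\cap[0,1)$ that are not purely periodic form a dense subset of $E$.

For $x\in\Z_b\cap[0,1)$ we have $x'=x$, $x-1\in\Z_b$ and $x-\theta-\varepsilon\in\Z_b-\beta$. By \eqref{eq:cont}, $m$ and $M$ do not change when $j$ runs through $\Z_b$ instead of $\Z$. So \eqref{eq:crit} holds if $x\notin E$.

Each $E_i$ is empty or has positive length. Let $I\subseteq E_i$ be a compact interval of positive length. If $i=2$, choose $j\in\Z$ with $1+H(j)<\min I$. By \eqref{eq:cont}, for large $n$ every $x\in I\cap(j+1+b^n\Z_b)$ violates the upper bound in \eqref{eq:crit}. If $i\in\{0,1\}$, choose $j\in\Z$ with $H(j-\beta)-\beta+i>\max I$. Then for large $n$ every $x\in I\cap(j-a+i+b^n\Z_b)$ violates the lower bound. Such $x$ exist because $\Z_b$ is dense. This proves the claim.

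Consequently $\gamma(\beta)=\inf(E\cup\{1\})$. If $M>\beta$ or $m<-1$, then $0\in E$. Otherwise $E_0$ is empty and $E_2=(1+m,1)$, where $m\le H(0)=0$. The interval $E_1$ is non-empty exactly when $M>\beta+\theta-1=2\beta-a-1$, and then its minimum is $\theta=\beta-a$. This gives the three cases of the theorem.
\end{proof}

By Theorem~\ref{thm:1}, formula \eqref{eq:short} holds as soon as $M\le\beta+\theta-1$ or $m<-1$.

\begin{proof}[Proof of Theorem~\ref{thm:2}, cases $a>\frac{1+\sqrt5}2b$ and $\gcd(a,b)=1$]
If $\theta^2+\theta\le1$, then
\begin{equation}\label{eq:small}
M\le C\le(b-1)/\theta=\beta-1/\theta<\beta+\theta-1 .
\end{equation}
This covers $b=1$. It also covers $a>\frac{1+\sqrt5}2b$, since $\theta<b/a$.

If $\gcd(a,b)=1$, apply Lemma~\ref{lem:steer} with $l=0$ and $z_n=\theta^n$. Here $d(z_n)\equiv(-a)^n\pmod b$, so $g_n=1$ for all $n$. Together with \eqref{eq:H} we get $m=-\theta C$. If $\theta^2+\theta>1$, then $b\ge2$ and $m\le-\theta/(1-\theta^2)<-1$. Otherwise \eqref{eq:small} applies.
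\end{proof}

Since $\theta C=(b-1)b\beta/(\beta^2-b^2)$, this also proves Theorem~A.

\section{The case $b\mid a$}\label{sec:div}

Let $a=cb$ with $c\in\Z$. As $H=0$ for $b=1$, we assume $b\ge2$. Put $\eta=\beta^2/b=1+c\beta$. From $\beta'=-\theta$ and $cb<\beta<cb+1$ we get
\begin{equation}\label{eq:eta}
\eta'=1-c\theta=\frac{\theta^2}b,\qquad\eta\eta'=1,\qquad\frac1{c+1}<\theta<\frac1c .
\end{equation}
So $\eta$ is a unit of $\Z[\beta]$ and $\beta^{2n}\Z[\beta]=b^n\Z[\beta]$. Congruences between elements of $\Z[\beta]$ are taken in that ring.

\begin{lemma}\label{lem:word}
Let $w$ be a word of length $2l$ over $\A$.
\begin{enumerate}
\item[(i)] If $P_w(\beta)$ is congruent to an integer modulo $b^l$, then $m\le P_w(\beta')$.
\item[(ii)] If $P_w(\beta)\equiv i\eta^N\pmod{b^l}$ for some $i,N\in\Z$, and $P_w(\beta')<0$, then $m<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The word $w$ is a prefix of the $\beta$-adic expansion of that integer. Apply Lemma~\ref{lem:steer} with $z_n=\eta^{-n/2}$ for even $n$ and $z_n=0$ for odd $n$. Then $g_n=1$ and $g_n=b$ respectively, so both sums vanish.

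(ii) The unit $\eta$ has finite order modulo $b^l$, so $\eta^N\equiv\eta^{-n}\pmod{b^l}$ for some $n\ge0$. Then $\beta^{2n}P_w(\beta)\equiv ib^n\pmod{b^{n+l}}$, and (i) applies to the word $0^{2n}w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}, case $a=b$, and of Theorem~\ref{thm:3}(ii)]
For $a=b=2$ we have $\theta=\sqrt3-1$ and $M\le C<2.2<\beta+\theta-1$. For $a=b$, Lemma~\ref{lem:word}(i) applies to the following words.
\[
\begin{array}{llll}
&w&P_w(\beta)&P_w(\beta')\\ \hline
b=2&0011000101&2038+87\cdot2^5\beta&-0.029\ldots\\
b=3&001200020201&461478+800\cdot3^6\beta&-1.072\ldots\\
b\ge4&001(b{-}1)&b^3-b^2+b+b^3\beta&-\theta^2\bigl((b-1)\theta-1\bigr)
\end{array}
\]
For $b\ge4$, the relation $\theta^2/(1-\theta)=b$ gives $\theta\ge2\sqrt2-2>0.828$, so the last entry is less than $-1$. Hence $m<-1$ and $\gamma(\beta)=0$ for all $a=b\ge3$. The first row shows that $m<0$ for $a=b=2$, which we use below.
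\end{proof}

Theorem~\ref{thm:2} covers all cases with $b\mid a$, so $\gamma(\beta)=1$ is equivalent to $m=0$. Every non-zero integer has the form $ib^n$ with $b\nmid i$, and $H(ib^n)=\theta^{2n}H(i\eta^{-n})$. Thus $m=0$ follows if
\begin{equation}\label{eq:pos}
H(i\eta^N)>0\qquad\text{for all $i,N\in\Z$ with $b\nmid i$.}
\end{equation}
The first two digits of $i\eta^N$ can be read from
\begin{equation}\label{eq:two}
i\eta^N\equiv i+iNc\beta\pmod b .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3}(i), case $c\ge b$]
We have $(b-1)\theta+\theta^2<b\theta\le c\theta<1$, that is, $\theta C<1$. The first digit of $i\eta^N$ is non-zero, so $H(i\eta^N)\ge1-\theta C>0$ by \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(i), case $c<b$]
Put $g=\gcd(b,c)$ and $k=b/g\ge2$. Then $c\le b-g$. If $c<b-g$, then by \eqref{eq:two} the word $w=1(b{-}g)$ satisfies $P_w(\beta)\equiv\eta^N\pmod b$ for some $N$. Moreover $P_w(\beta')\le1-(c+1)\theta<0$, so $m<0$ by Lemma~\ref{lem:word}(ii).

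Assume from now on that $c=b-g$, so that $kc=(k-1)b$. By \eqref{eq:two},
\[
\eta^k=1+b(s+e\beta)\qquad\text{with }s,e\in\Z .
\]
In the basis $1,\beta$, the coefficient of $\beta$ in $\beta^2$, in $\beta^3$ and in all higher powers is congruent modulo $b^2$ to $cb$, $b$ and $0$, respectively. Expanding $(1+c\beta)^k$ thus gives $be\equiv kc+\binom k2c^3b+\binom k3c^3b\pmod{b^2}$, that is,
\begin{equation}\label{eq:e}
e\equiv k-1+\tbinom{k+1}3c^3\pmod b .
\end{equation}

Suppose that $b\nmid e$, and let $u\in\A\setminus\{0\}$ be the residue of $e$. Since $b\eta=\beta^2$,
\[
(1-bs)\eta^{k+1}\equiv(1+bu\beta)\eta=1+c\beta+u\beta^3\pmod{b^2}.
\]
By \eqref{eq:eta}, the word $w=1c0u$ has $P_w(\beta')=\theta^2(1/b-u\theta)<0$. So again $m<0$.

Suppose that $b\mid e$. Reducing \eqref{eq:e} modulo $g$ gives $g\mid k-1$. Multiplying it by $6$ and reducing modulo $k$ gives $k\mid6$. This leaves
\[
(b,c)=(2,1),\ (3,2),\ (6,4),\ (6,5),\ (30,25),
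\]
for which \eqref{eq:e} gives the residues $0,1,0,0,10$. So $b\mid e$ holds exactly for $(2,1)$, $(6,4)$ and $(6,5)$. For $(2,1)$ we already know that $m<0$.

It remains to prove \eqref{eq:pos} for $b=6$ and $c\in\{4,5\}$. Here $\theta<\frac14$, so $\theta C<\frac43$. Let $z=i\eta^N$ with $b\nmid i$, and $\h(z)=u_0u_1\cdots$. We use \eqref{eq:H} to bound the tails. If $u_0\ge2$, then $H(z)>2-\frac43$. Otherwise $u_0=1$, so $i\equiv1$ and $u_1\equiv Nc\pmod b$, whence $u_1\le b-g=c$. If $u_1<c$, then
\[
H(z)>1-(c-1)\theta-\tfrac43\theta^2>\theta-\tfrac43\theta^2>0 .
\]
If $u_1=c$, then $k\mid N-1$. As $\eta^k\equiv1+bs\pmod{b^2}$, there is $t\in\A$ with
\[
z\equiv(1+bt)\eta=1+c\beta+t\beta^2\pmod{b^2}.
\]
So $\h(z)$ begins with $1ct0$, and $H(z)>\theta^2/6-\frac43\theta^4>0$.
\end{proof}

\section{The general case}\label{sec:gen}

Let $b\nmid a$ and $g=\gcd(a,b)$. We apply Lemma~\ref{lem:steer} to the powers of $\theta$, each divided by the greatest common divisor of its coordinates. Define $z_n=x_n+y_n\beta$ by $z_0=1$, $g_n=\gcd(x_n,b)$ and $z_{n+1}=\theta z_n/g_n$. In coordinates,
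\begin{equation}\label{eq:rec}
g_nx_{n+1}=by_n-ax_n,\qquad g_ny_{n+1}=x_n .
\end{equation}
If $x_n,y_n$ are coprime integers, then $\gcd(by_n-ax_n,x_n)=g_n$. By induction they are coprime integers for all $n$. Also $\beta^nz_n=\prod_{i<n}(b/g_i)\in\Z$, and $g_0=1$, $g_1=g$, $x_2=(a^2+b)/g$. Since $\sum_{n\text{ odd}}\theta^n=\sum_{n\ge1}\theta^n/(1+\theta)$, Lemma~\ref{lem:steer} with $l=0$ gives
\begin{equation}\label{eq:delta}
-m\ge\sum_{n\ge1}\delta_n\theta^n,\qquad\text{where}\quad\delta_n=\frac{b-1}{1+\theta}-g_n+1 .
\end{equation}

\begin{lemma}\label{lem:tail}
If $g_n<b$, then $\delta_n>0$. If $g_n=b$, then $\delta_n+\theta\delta_{n+1}=0$. Hence $\sum_{n\ge N}\delta_n\theta^n\ge0$ for every $N\ge1$.
\end{lemma}

\begin{proof}
If $g_n<b$, then $g_n\le b/2$ and $\delta_n>0$. Let $g_n=b$, and let $p$ be a prime factor of $b$. Then $p\mid x_n$, so $p\nmid y_n$. Moreover $p\mid a$, since otherwise \eqref{eq:rec} would show inductively that $p$ divides no $x_i$. So $p$ does not divide $x_{n+1}=y_n-a(x_n/b)$. Thus $g_{n+1}=1$, which gives $\delta_n+\theta\delta_{n+1}=0$. For the last assertion, group each term having $g_n=b$ with its successor.
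\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
If $b\nmid a$, then $g_1<b$, and $-m\ge\theta\delta_1>0$ by \eqref{eq:delta} and Lemma~\ref{lem:tail}. The proof of Theorem~\ref{thm:1} shows that $\gamma(\beta)\le\max\{0,1+m\}$, so $\gamma(\beta)<1$.

By Theorem~\ref{thm:2} and \eqref{eq:small}, it remains to prove \eqref{eq:short} when $1<g<b$ and $\theta^2+\theta>1$. Then $\theta>0.6$ and $b<a<2b$. The number $b$ is composite, and $b=4$ would give $a=6$ and $4=\theta^2+6\theta>1+5\theta>4$. So $b\ge6$.

If $g\le b/3$, then
\[
\delta_1\ge\frac{b-1}{1+\theta}-\frac b3+1\ge\frac5{1+\theta}-1\ge3-2\theta .
\]
If $g=b/2$, then $a=3g$ with $g\ge3$, so $b$ does not divide $x_2=9g+2$. Hence $g_2\le g$ and
\[
\delta_1+\theta\delta_2=g-\theta(g_2-1)\ge g-\theta(g-1)\ge3-2\theta .
\]
In both cases \eqref{eq:delta} and Lemma~\ref{lem:tail} give
\[
-m\ge\theta(3-2\theta)=1+(2\theta-1)(1-\theta)>1 .
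\]
So $m<-1$, and \eqref{eq:short} holds.
\end{proof}

Two questions from \cite{HS} are left open here.
\begin{enumerate}
\item[(A)] Which pairs $(a,b)$ have $\gamma(\beta)=0$? By Theorem~\ref{thm:4} they are those with $m\le-1$. The proofs above show that they include all pairs with $\theta^2+\theta>1$ except $(2,2)$, but give no complete list.
\item[(B)] How can $\gamma(\beta)$ be found for cubic non-units? Our argument orders the tiles along a line, and so is confined to degree two.
\end{enumerate}

\end{document}
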